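\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\hk}[1]{|\!|\!|#1|\!|\!|}

\title[Stable and unstable wreath products]{Permutation stability of wreath products and an unstable metabelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a finitely generated metabelian group which is neither permutation stable nor Hilbert--Schmidt stable. It is a permutational wreath product over $\ZZ^3$, so a theorem of Levit and Lubotzky requires an additional hypothesis. For finite base groups, rank three is the exact threshold. In the positive direction, we prove that $B\wr Q$ is permutation stable for every finitely generated abelian group $B$ and every virtually polycyclic group $Q$, and we extend Ishikura's theorem on free metabelian groups in the same way.
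\end{abstract}

\maketitle

\section{Introduction}

For two permutations $\sigma,\tau\in\Sym(n)$, let $d_n(\sigma,\tau)$ be the proportion of points at which they differ.

\begin{definition}
A finitely generated group $G$ is \emph{permutation stable} if, whenever maps $f_n:G\to\Sym(n)$ satisfy
$$d_n(f_n(gh),f_n(g)f_n(h))\to0\quad\forall g,h\in G,$$
there are homomorphisms $\rho_n:G\to\Sym(n)$ with $d_n(f_n(g),\rho_n(g))\to0$ for all $g\in G$.
\end{definition}

Finite groups \cite{GR} and finitely generated abelian groups \cite{AP} have this property. For amenable groups it can be read off from the \emph{invariant random subgroups}, that is, the conjugation invariant Borel probability measures on the space of subgroups. Such a measure is \emph{co-sofic} if it is a weak-$*$ limit of invariant random subgroups concentrated on subgroups of finite index.

\begin{theorem}[Becker--Lubotzky--Thom \cite{BLT}]\label{thm:BLT}
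For a finitely generated amenable group, permutation stability is equivalent to the co-soficity of all its invariant random subgroups.
\end{theorem}

This criterion was applied in \cite{BLT} to virtually polycyclic groups and to solvable Baumslag--Solitar groups. Levit and Lubotzky \cite{LL} applied it to wreath products of two finitely generated abelian groups, and asked whether every finitely generated metabelian group is permutation stable. Ishikura \cite{Ish} confirmed this for free metabelian groups. We show that the general answer is negative, and we extend both of these positive results from abelian to virtually polycyclic quotients.

\subsection*{Permutational wreath products}
Let $B$ be a finitely generated abelian group and let $Q$ act on a set $X$. Write $B^{(X)}=\bigoplus_{x\in X}B$ and $B\wr_XQ=B^{(X)}\rtimes Q$. Recall that a group is LERF if its finitely generated subgroups are closed in the profinite topology.

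\begin{theorem}\label{thm:unstable}
There is a $\ZZ^3$-set $X$ with finitely many orbits such that, for every non-trivial finitely generated abelian group $B$, the finitely generated metabelian group $B\wr_X\ZZ^3$ is not permutation stable. This group is LERF, and it is not Hilbert--Schmidt stable.
\end{theorem}

Theorem \ref{thm:unstable} also gives a negative answer to two further questions: whether amenable LERF groups are permutation stable \cite[Question 8.6]{BLT}, and whether finitely generated metabelian groups are Hilbert--Schmidt stable \cite[Question 5]{LV}. Earlier examples of finitely generated residually finite amenable groups failing one of these kinds of stability appear in \cite{BLT,Eck}. They are not metabelian.

The rank in our construction cannot be lowered when $B$ is finite.

\begin{theorem}\label{thm:threshold}
Let $B$ be a non-trivial finite abelian group. The group $B\wr_X\ZZ^d$ is permutation stable for every $\ZZ^d$-set $X$ with finitely many orbits if and only if $d\le2$.
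\end{theorem}

\begin{remark}
Theorem \ref{thm:unstable} contradicts \cite[Theorem 1.4]{LL}, which asserts stability for all finitely generated abelian $Q$ and all $X$ with finitely many orbits. The step that fails is \cite[Lemma 10.2(4)]{LL} together with the paragraph after its proof (we refer to the arXiv version). There a transversal to $X\to V_i\backslash X$ is required to contain the image of a box $I_i\subset Q$ in each orbit. But let $(x,y)\in\ZZ^2$ act on $X=\ZZ$ by adding $x+y$. A box of side $n$ has an image of size $2n-1$, while $V_i=n\ZZ^2$ has only $n$ orbits. The statement of \cite{LL} is true for transitive actions, and in particular for lamplighter groups, as the next theorem shows.
\end{remark}

\subsection*{Virtually polycyclic quotients}
It was suggested in \cite{LL} that wreath products over some non-abelian amenable groups might be stable as well. We prove the following.

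\begin{theorem}\label{thm:stable}
The following groups are permutation stable.
\begin{enumerate}
\item The group $B\wr_XQ$, where $B$ is finitely generated abelian, $Q$ is virtually polycyclic, $X$ has finitely many orbits, and the kernel of the action has finite index in each point stabilizer. This includes the wreath product $B\wr Q$.
\item The group $F/[S,S]$, where $F$ is free of finite rank and $S$ is a normal subgroup with $F/S$ virtually polycyclic.
\item Every finitely generated abelian-by-cyclic group.
\end{enumerate}
\end{theorem}

Ishikura's theorem is the case $S=[F,F]$ of Item (2). Item (3) contains both the lamplighter group and the solvable Baumslag--Solitar groups.

\subsection*{An arithmetic obstruction}
Theorem \ref{thm:unstable} comes from the identity
\begin{equation}\label{eq:bracket}
\{\alpha x\}\{\alpha y\}+\lfloor\alpha x\rfloor\alpha y+\lfloor\alpha y\rfloor\alpha x\equiv\alpha^2xy\pmod1,
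\end{equation}
which is familiar from the theory of generalized polynomials, cf.\ \cite{BL}. For $\alpha=\sqrt2$ the right-hand side vanishes at all integers $x,y$. We express this fact by a finite system of local equations. A periodic configuration which nearly solves the system on average turns out to determine a \emph{rational} number close to $\sqrt2$ whose square is \emph{exactly} an integer.

The passage from approximate to exact relations uses the linearity test of Blum, Luby and Rubinfeld \cite{BLR}, analyzed by the Fourier method as in \cite{BCHKS}. Systems of functional equations without periodic solutions, of a different kind, are central to the work of Greenfeld and Tao on tilings \cite{GT}.

\subsection*{Outline of the paper}
In \S\ref{sec:irs} we collect some reductions concerning invariant random subgroups. Theorem \ref{thm:stable} is proved in \S\ref{sec:retractions} and \S\ref{sec:cyclic}. The next two sections deal with periodic measures: these are shown not to be dense for a certain $\ZZ^3$-shift in \S\ref{sec:equations}, and to be dense for all the corresponding $\ZZ^2$-shifts in \S\ref{sec:ranktwo}. Theorems \ref{thm:unstable} and \ref{thm:threshold} are deduced in \S\ref{sec:final}. The counterexample can be read from \S\ref{sec:equations} and \S\ref{sec:final} alone.

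\subsection*{Open problems and questions}
We do not know whether $\ZZ\wr_X\ZZ^2$ is permutation stable for every $X$ with finitely many orbits. The same question is open for general finitely generated abelian-by-$\ZZ^2$ groups, and for finitely presented metabelian groups.

\vspace{8pt}
\emph{From now on every set $X$ has finitely many orbits. We write $H^g=g^{-1}Hg$ and $\TT=\RR/\ZZ$. A periodic measure is an invariant probability measure with finite support.}

\section{Invariant random subgroups of extensions}\label{sec:irs}

Let $G$ be a finitely generated group with an abelian normal subgroup $N$ such that $Q=G/N$ is virtually polycyclic. The space $\Sub(G)\subset\{0,1\}^G$ of its subgroups carries the product topology. For $H\le G$ denote $N_H=H\cap N$ and $Q_H=HN/N$.

We use two classical theorems. First, every such group $G$ is residually finite \cite{Hall,Jat,Ros}. Second, every subgroup of a virtually polycyclic group is closed in the profinite topology (Mal'cev \cite{Mal}).

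\subsection*{Co-sofic invariant random subgroups}
The co-sofic invariant random subgroups form a closed convex set. To prove stability it therefore suffices to treat the ergodic ones. Co-soficity is preserved by pulling back from a quotient of $G$. It is also preserved by averaging the $G$-conjugates of an invariant random subgroup of a finite index subgroup. Indeed, both operations are continuous and preserve finiteness of the index.

\begin{lemma}\label{lem:countable}
An invariant random subgroup of $G$ which is concentrated on a countable set is co-sofic.
\end{lemma}
\begin{proof}
Atoms have finite orbits, so it suffices to consider the uniform measure on the conjugacy class of a subgroup $H$ whose normalizer $G_0$ has finite index. The group $G_0/H$ is residually finite. Hence $H$ is the intersection of a descending sequence of finite index normal subgroups $K_i$ of $G_0$. Now average the conjugates of $\delta_{K_i}$ over a transversal of $G_0$.
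\end{proof}

\subsection*{The projection to $Q$}
Let $\mu$ be an ergodic invariant random subgroup of $G$. Since $Q$ has countably many subgroups, $Q_H$ is uniformly distributed on the finite conjugacy class of some $R\le Q$. Conditioning on $Q_H=R$ gives an ergodic invariant random subgroup of the preimage of $\mathrm N_Q(R)$, and $\mu$ is the average of its conjugates. The classes in Items (1) and (2) of Theorem \ref{thm:stable} are closed under passing to such preimages.

We therefore assume for the rest of this section that $Q_H=R$ almost surely, where $R$ is normal in $Q$. The first paragraph of the next proof is the argument of \cite[Proposition 5.3]{LL}.

\begin{prop}\label{prop:commutators}
There is a finite index subgroup $R_0\le R$, normal in $Q$, whose preimage $M_0\le G$ satisfies $[M_0,M_0]\le H$ for $\mu$-almost every $H$.
\end{prop}
\begin{proof}
Each subgroup $H$ is generated by $N_H$ and finitely many further elements. So the map $H\mapsto N_H$ has countable fibers. Conjugation by $N$ preserves each fiber and almost every conditional measure of $\mu$. It follows that almost every $H$ has a finite $N$-orbit. By ergodicity, $k=[N:\mathrm N_N(H)]$ is almost surely constant.

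The group $R$ acts on $V=N/N_H$. Since $[H,\mathrm N_N(H)]\le N_H$, it fixes pointwise the subgroup $V_0=\mathrm N_N(H)/N_H$, which has index $k$. For $r\in R$ the power $r^{k!}$ acts trivially on $V/V_0$. It thus acts on $V$ as $1+f$, where $f:V\to V_0$ is a homomorphism vanishing on $V_0$. As $kV\le V_0$, we have $(1+f)^k=1+kf=1$.

Let $R_0$ be generated by all the powers $r^{k\cdot k!}$ with $r\in R$. It is characteristic in $R$. It has finite index because virtually polycyclic torsion groups are finite. We have shown that $V$ is central in $M_0/N_H$. Since $M_0=(H\cap M_0)N$, we conclude that $[M_0,M_0]\le H$.
\end{proof}

\begin{cor}\label{cor:finite}
\begin{enumerate}
\item Let $G=B\wr_XQ$ and $N=B^{(X)}$. There are finite index subgroups $R_m\le R_0$, normal in $Q$, such that $\mu$ is a limit of pull-backs of invariant random subgroups of $B\wr_{R_0\backslash X}(Q/R_m)$ which project onto $R/R_m$.
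\item Let $G=F/[S,S]$ and $N=S/[S,S]$, and let $S_0\le F$ be the preimage of $R_0$. Then $\mu$ is the pull-back of an invariant random subgroup of $F/[S_0,S_0]$ whose projection to $F/S_0$ is $R/R_0$.
\end{enumerate}
\end{cor}
\begin{proof}
Item (2) holds because $G/[M_0,M_0]=F/[S_0,S_0]$.

In Item (1), almost every $H$ contains $[R_0,N]$. So we may replace $G$ by $G/[R_0,N]=B\wr_{R_0\backslash X}Q$, in which $R_0$ is a normal subgroup. For $m\ge1$ let $R_m$ be the intersection of the subgroups of index at most $m$ in $R_0$. It is normal in $G$, and it remains to check that the subgroups $HR_m$ decrease to $H$. Write an element of their intersection as $hr$ with $h\in H$ and $r\in R_0$. Then $r\in(H\cap R_0)R_m$ for all $m$, so $r\in H$ by Mal'cev's theorem.
\end{proof}

The hypothesis on stabilizers in Theorem \ref{thm:stable}(1) passes to the action of $Q/R_m$ on $R_0\backslash X$. Thus Items (1) and (2) of that theorem are reduced to the case where $R$ is a \emph{finite} normal subgroup.

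\section{Approximate retractions}\label{sec:retractions}

Keep the notation $G,N,Q$. Let $R$ be a finite normal subgroup of $Q$ and let $M\le G$ be its preimage. The group $M$ is virtually abelian. In \cite{LL} a subgroup is made periodic by repeating its restriction to a F{\o}lner transversal. We carry out this idea by means of a single homomorphism, which serves all subgroups of $M$ at once.

\begin{definition}
The subgroup $M$ is an \emph{approximate retract} of $G$ if for every finite $E\subset M$ and every $\varepsilon>0$ there are a finite index normal subgroup $G_0\ge M$ of $G$ and a homomorphism $\rho:G_0\to M$ such that a proportion of at least $1-\varepsilon$ of the cosets $G_0t$ are good. A coset is \emph{good} if the map $g\mapsto\rho(tgt^{-1})$ agrees on $E$ with an inner automorphism of $G$.
\end{definition}

Being good does not depend on the choice of the representative $t$.

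\begin{prop}\label{prop:retract}
If $M$ is an approximate retract then every invariant random subgroup $\mu$ of $G$ concentrated on $\Sub(M)$ is co-sofic.
\end{prop}
\begin{proof}
Given $E$ and $\varepsilon$, take $G_0$ and $\rho$ as above. Let $H$ have law $\mu$ and put $K=M\cap\rho^{-1}(H)$. For $g\in G_0$ we have $K^g=M\cap\rho^{-1}(H^{\rho(g)})$, so the law of $K$ is $G_0$-invariant. Choose $t$ uniformly and independently from a transversal of $G_0$. The law $\mu'$ of $K^t$ is an invariant random subgroup of $G$.

The subgroup $K$ is determined by $H\cap\rho(G_0)$. The group $\rho(G_0)$ is finitely generated and virtually abelian, so it has countably many subgroups. Hence $\mu'$ is co-sofic by Lemma \ref{lem:countable}.

If $G_0t$ is good then $K^t\cap E=H^s\cap E$ for some $s\in G$ depending only on $t$. As $\mu$ is invariant, the laws of the intersection with $E$ under $\mu$ and under $\mu'$ are within $\varepsilon$ in total variation. Let $E$ exhaust $M$ and let $\varepsilon\to0$.
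\end{proof}

We will need the following form of a theorem of Weiss \cite{Wei}.

\begin{theorem}[Weiss]\label{thm:Weiss}
Let $\Gamma_i$ be a descending sequence of finite index normal subgroups of a finitely generated amenable group $\Gamma$, with trivial intersection. Given a finite $C\subset\Gamma$ and $\varepsilon>0$, there are arbitrarily large $i$ such that $\Gamma_i$ has a transversal $\Phi$ with $|\{t\in\Phi:tC\subset\Phi\}|\ge(1-\varepsilon)|\Phi|$.
\end{theorem}

Let $\Lambda_i$ be the intersection of the subgroups of index at most $i$ in $Q$. In any given quotient of $Q$, the images of the $\Lambda_i$ have trivial intersection and are eventually torsion-free. In particular $\Lambda_iR=\Lambda_i\times R$ for large $i$.

\subsection*{Wreath products}

\begin{lemma}\label{lem:wreath}
If $G=B\wr_XQ$ is as in Theorem \ref{thm:stable}(1) then $M$ is an approximate retract.
\end{lemma}
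\begin{proof}
Let $S\le Q$ be the kernel of the action. Denote images in $\bar Q=Q/RS$ by a bar. The group $\bar Q$ acts on $R\backslash X$ with finite stabilizers. Choose a finite $R$-invariant set $Z\subset X$ with $E\subset B^{(Z)}\rtimes R$. The set
$$C=\{\bar q\,:\,q\in Q,\ qZ\cap Z\ne\emptyset\}$$
is finite. Choose $\Lambda=\Lambda_i$ and a transversal $\Phi$ of $\bar\Lambda$ in $\bar Q$ by Theorem \ref{thm:Weiss}, with $i$ so large that $\Lambda$ and $\Lambda S/S$ are torsion-free. Since $R\,\Stab(x)/S$ is finite, we have
\begin{equation}\label{eq:free}
\Lambda\cap R\,\Stab(x)\le S\quad\forall x\in X.
\end{equation}

Let $T$ be the set of $t\in Q$ with $\bar t\in\Phi$ and $\bar tC\subset\Phi$. It meets a proportion of at least $1-\varepsilon$ of the cosets of $\Lambda R$ in $Q$. We claim that the $R$-invariant set $TZ$ meets each $\Lambda$-orbit at most once. Suppose that $\lambda tz=t'z'$ with $\lambda\in\Lambda$, $t,t'\in T$ and $z,z'\in Z$. Then $\bar\lambda\bar t\in\bar t'C\subset\Phi$. As $\bar t\in\Phi$ as well, $\bar\lambda$ is trivial. So $\lambda\in S$ by (\ref{eq:free}), and $tz=t'z'$.

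By (\ref{eq:free}) every $R$-orbit injects into $\Lambda\backslash X$. Add to $TZ$ one $R$-orbit from each $\Lambda R$-orbit that it misses. This gives an $R$-invariant set $Y$ meeting each $\Lambda$-orbit exactly once. The resulting map $X\to Y$ is $\Lambda$-invariant and $R$-equivariant. It induces a retraction
$$\rho:B^{(X)}\rtimes(\Lambda\times R)\to B^{(Y)}\rtimes R\le M.$$
For $t\in T$ we have $tEt^{-1}\subset B^{(tZ)}\rtimes R$, and $\rho$ fixes this subgroup pointwise. So the coset of $t$ is good.
\end{proof}

\subsection*{Free abelianized extensions}

\begin{lemma}\label{lem:free}
If $G=F/[S,S]$ is as in Theorem \ref{thm:stable}(2) then $M$ is an approximate retract.
\end{lemma}
\begin{proof}
Let $\tilde R\le F$ be the preimage of $R$, and denote images in $\bar Q=F/\tilde R$ by a bar. Represent the elements of $E$ by words in a basis of $F$. Let $C\subset\bar Q$ consist of the images of all their prefixes. Choose a torsion-free $\Lambda=\Lambda_i$ and a transversal $\Phi$ of $\bar\Lambda$ by Theorem \ref{thm:Weiss}. After a left translation we may assume $1\in\Phi$. Lift $\Phi$ to a set $T\subset F$ containing $1$. This is a transversal of the preimage $F_0\le F$ of $\Lambda\times R$. Let $\pi:F_0\to R$ be the projection.

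Consider the Schreier graph of $F_0$ on the vertex set $T$. For each $t\in T$ and each basis element $a$ it has an edge from $t$ to the vertex $t'$ with $F_0ta=F_0t'$. Label this edge by $tat'^{-1}\in F_0$. The product of the labels along a loop at $t$ spelled by a word $g$ is $tgt^{-1}$, where an edge traversed backwards contributes the inverse of its label.

Replace each label lying outside $\tilde R$ by an element of $\tilde R$ with the same image under $\pi$. Multiplying the new labels along loops at $1$ defines a homomorphism $\rho:F_0\to\tilde R$ with $\pi\circ\rho=\pi$. In particular $\rho(S)\le\tilde R\cap\ker\pi=S$. So $\rho$ descends to a homomorphism from $G_0=F_0/[S,S]$ to $M$.

Suppose that $\bar tC\subset\Phi$ and let $g$ be one of the chosen words. All the original labels on the loop at $t$ spelled by $g$ lie in $\tilde R$, so none of them was changed. Therefore $\rho(tgt^{-1})=\kappa\,tgt^{-1}\kappa^{-1}$, where $\kappa$ is the product of the new labels on the path from $1$ spelled by $t$. The coset of $t$ is good.
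\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}, Items (1) and (2)]
By Theorem \ref{thm:BLT} and \S\ref{sec:irs} it suffices to treat invariant random subgroups projecting onto a finite normal subgroup $R$. These are co-sofic by Proposition \ref{prop:retract} and Lemmas \ref{lem:wreath} and \ref{lem:free}.
\end{proof}

\begin{cor}\label{cor:rankone}
If $Q$ is a finitely generated abelian group of rank at most one then $B\wr_XQ$ is permutation stable for every $X$.
\end{cor}
\begin{proof}
Let $X_0$ be the union of the finite orbits and $X_1=X\setminus X_0$. Then $B\wr_XQ=B\wr_{X_1}Q'$, where $Q'=B\wr_{X_0}Q$ is polycyclic. The subgroup $B^{(X_0)}\le Q'$ acts trivially on $X_1$ and has finite index in each point stabilizer. So Theorem \ref{thm:stable}(1) applies.
\end{proof}

\section{Abelian-by-cyclic groups}\label{sec:cyclic}

For a cyclic quotient no assumption on the module $N$ is needed. Recurrence allows us to cut a generic subgroup at two places where it looks the same, and to glue the ends.

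\begin{proof}[Proof of Theorem \ref{thm:stable}, Item (3)]
If $G/N$ is finite then Lemma \ref{lem:countable} applies to every invariant random subgroup. So let $G=N\rtimes\langle t\rangle$ with $t$ of infinite order. The module $N$ is Noetherian over $\ZZ[t^{\pm m}]$ for every $m\ge1$. Hence every subgroup of $G$ not contained in $N$ is finitely generated, and there are only countably many such subgroups. By Lemma \ref{lem:countable} it remains to treat an ergodic $\mu$ concentrated on $\Sub(N)$.

Write $N=P/J$ with $P=\ZZ[t^{\pm1}]^k$, and identify subgroups of $N$ with subgroups of $P$ containing $J$. Let $P_{[a,b]}$ consist of the elements supported in degrees $a,\dots,b$. Choose $w$ such that $J\cap P_{[0,w]}$ generates the module $J$.

The map $H\mapsto H\cap P_{[0,w]}$ takes countably many values. By the theorems of Birkhoff and Poincar\'e there is a subgroup $H$ such that $\frac1n\sum_{i=0}^{n-1}\delta_{t^{-i}H}\to\mu$ and
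\begin{equation}\label{eq:recurrence}
H\cap P_{[n,n+w]}=t^n(H\cap P_{[0,w]})
\end{equation}
for infinitely many $n>0$. For such an $n$ put
$$K_0=H\cap P_{[0,n+w]}\quad\text{and}\quad K=\sum_{i\in\ZZ}t^{in}K_0.$$
Then $t^nK=K$. Moreover $J\le K$, since every interval $[j,j+w]$ lies in some $[in,(i+1)n+w]$.

We claim that $K\cap P_{[0,n+w]}=K_0$. Write an element of this intersection as $f=\sum_{i=a}^bf_i$ with $f_i\in t^{in}K_0$ and $a\le0\le b$. If $b>0$ then $f_b=f-\sum_{i<b}f_i$ is supported in $[bn,bn+w]$. By (\ref{eq:recurrence}) it lies in $t^{(b-1)n}K_0$ and can be absorbed into $f_{b-1}$. If $a<0$ then $f_a$ is supported in $[(a+1)n,(a+1)n+w]$ and can likewise be absorbed into $f_{a+1}$. The claim follows by induction.

Consequently, for any finite $E\subset P$ we have $t^{-i}K\cap E=t^{-i}H\cap E$ for all $i\in[0,n)$, with a number of exceptions bounded independently of $n$. The invariant random subgroups $\frac1n\sum_{i=0}^{n-1}\delta_{t^{-i}K}$ thus converge to $\mu$. They are co-sofic by Lemma \ref{lem:countable}.
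\end{proof}

\section{Equations without periodic almost solutions}\label{sec:equations}

For $\theta\in\TT$ let $\|\theta\|$ be its distance to $0$ and let $e(\theta)=e^{2\pi i\theta}$. The symbol $\EE$ denotes the mean of a periodic function of integer variables. We write $\Delta^hf(x)=f(x+h)-f(x)$ and $\Delta=\Delta^1$.

\subsection*{The linearity test}
The following facts are standard.

\begin{lemma}\label{lem:test}
\begin{enumerate}
\item If $0\ne\theta\in\QQ/\ZZ$ then $\EE_k\|k\theta\|\ge1/7$.
\item Let $f,g,h:\ZZ/L\ZZ\to\TT$ satisfy $\EE_{y,z}\|f(y)+g(z)-h(y+z)\|\le\eta$. Then there are $\theta\in\frac1L\ZZ/\ZZ$ and $\beta,\beta'\in\TT$ with
$$\EE_y\|f(y)-\theta y-\beta\|\le2\sqrt\eta\quad\text{and}\quad\EE_z\|g(z)-\theta z-\beta'\|\le2\sqrt\eta.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) follows from $\EE_ke(k\theta)=0$ and $|1-e(t)|\le2\pi\|t\|$.

For Item (2), let $\hat f,\hat g,\hat h$ be the Fourier coefficients of $e(f),e(g),e(h)$. Each has $\ell^2$-norm one. By H\"older's inequality,
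$$1-2\pi\eta\le\big|\EE_{y,z}\,e(f(y)+g(z)-h(y+z))\big|\le\sum_\theta|\hat f(\theta)\hat g(\theta)\hat h(\theta)|\le\max_\theta|\hat f(\theta)\hat g(\theta)|^{1/2}.$$
So for some $\theta$ both $|\hat f(\theta)|$ and $|\hat g(\theta)|$ are at least $1-4\pi\eta$. Write $\hat f(\theta)=|\hat f(\theta)|e(\beta)$. Since $1-\cos2\pi t\ge8\|t\|^2$, we get $8\,\EE_y\|f(y)-\theta y-\beta\|^2\le4\pi\eta$. This gives the first estimate, and the second is obtained in the same way.
\end{proof}

\subsection*{The system}
A \emph{configuration} is a tuple of eleven functions
\begin{gather*}
a,a':\ZZ\to[0,1],\qquad s,s':\ZZ\to\{1,2\},\qquad c:\ZZ\to\TT,\\
u,v,w,u',v',w':\ZZ^2\to\TT.
\end{gather*}
For each $(x,y,z)\in\ZZ^3$ consider the following eight equations. The two in (\ref{E2}) are equations in $\RR$ and the others are equations in $\TT$.
\begin{gather}
a(x)+a'(y)=c(x+y),\label{E1}\\
\Delta a(x)+s(x)=\sqrt2,\qquad\Delta a'(y)+s'(y)=\sqrt2,\label{E2}\\
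\begin{gathered}u(x,y)+v(x,z)=w(x,y+z),\\ u'(y,x)+v'(y,z)=w'(y,x+z),\end{gathered}\label{E3}\\
\begin{gathered}u(x+1,y)-u(x,y)=s(x)a'(y),\\ u'(y+1,x)-u'(y,x)=s'(y)a(x),\end{gathered}\label{E4}\\
u(x,y)+u'(y,x)+a(x)a'(y)=0.\label{E5}
\end{gather}
The \emph{error} at $(x,y,z)$ is the sum, over the eight equations, of the distance between the two sides.

The system has an exact solution. Take
$$a(x)=a'(x)=\{\sqrt2x\},\quad s(x)=s'(x)=\lfloor\sqrt2(x+1)\rfloor-\lfloor\sqrt2x\rfloor,\quad c(x)=\sqrt2x,$$
and let each of the six functions of two variables be $(x,y)\mapsto\lfloor\sqrt2x\rfloor\sqrt2y$. Equations (\ref{E1})--(\ref{E4}) are immediate, and (\ref{E5}) is the identity (\ref{eq:bracket}).

A configuration is \emph{periodic} if for some $L\in\NN$ all its functions have period $L$ in each variable.

\begin{theorem}\label{thm:gap}
There is $\varepsilon_0>0$ such that every periodic configuration has mean error at least $\varepsilon_0$.
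\end{theorem}
\begin{proof}
Suppose that there is a sequence of periodic configurations whose mean errors tend to zero. We omit the index of the sequence. All the objects below depend on it, including the period $L$. Write $f\approx g$ if the mean distance between $f$ and $g$ is $o(1)$. Unless stated otherwise this distance is measured in $\TT$. Each construction has a primed counterpart, which we use without repeating it.

\smallskip
\emph{Step 1: a rational slope.} By (\ref{E1}) and Lemma \ref{lem:test}(2) there are $\alpha\in\frac1L\ZZ$ and $\beta,\beta'\in\RR$ with
$$a(x)\approx\alpha x+\beta\quad\text{and}\quad a'(y)\approx\alpha y+\beta'.$$
Reducing (\ref{E2}) modulo one gives $\|\alpha-\sqrt2\|=o(1)$. Adding an integer to $\alpha$, we may assume that $\alpha\to\sqrt2$. Put
$$I(x)=\lfloor\alpha x+\beta-a(x)+\tfrac12\rfloor\quad\text{and}\quad\tilde a(x)=\alpha x+\beta-I(x).$$
Then $I(x+L)=I(x)+\alpha L$, so $\tilde a$ has period $L$. Moreover $|\tilde a|\le2$ and $\tilde a\approx a$ in $\RR$. Substituting in (\ref{E2}) gives $s\approx\Delta I$ in $\RR$. Both sides are integers, so $s(x)=\Delta I(x)$ outside a set of density $o(1)$.

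\smallskip
\emph{Step 2: the slopes of $u$.} Apply Lemma \ref{lem:test}(2) to (\ref{E3}) for each fixed $x$ modulo $L$, and use the concavity of the square root. We obtain functions $\phi:\ZZ\to\frac1L\ZZ/\ZZ$ and $\psi:\ZZ\to\TT$ of period $L$ with
$$u(x,y)\approx\phi(x)y+\psi(x).$$
Define
$$p(x)=\phi(x)-\alpha I(x)\in\tfrac1L\ZZ/\ZZ.$$
This function has period $L^2$. Since $s(x)\in\{1,2\}$, Step 1 gives $s(x)a'(y)\approx\Delta I(x)(\alpha y+\beta')$. So (\ref{E4}) becomes
$$\Delta p(x)\,y\approx\beta'\Delta I(x)-\Delta\psi(x).$$
The right-hand side does not depend on $y$. Subtracting the relation at $y$ from the relation at $y+k$ gives $\EE_{x,k}\|k\Delta p(x)\|=o(1)$. By Lemma \ref{lem:test}(1),
\begin{equation}\label{eq:local}
\Delta p(x)=0\quad\text{outside a set of density }o(1).
\end{equation}

\smallskip
\emph{Step 3: the quadratic relation.} The $\TT$-valued function
$$W(x,y)=\phi(x)y+\psi(x)+\phi'(y)x+\psi'(y)+\tilde a(x)\tilde a'(y)$$
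has period $L$ in both variables. By (\ref{E5}), the number $\eta=\EE\|W\|$ is $o(1)$. Expand the product $\tilde a(x)\tilde a'(y)$ and discard the integer $I(x)I'(y)$. This shows that
$$W(x,y)=\alpha^2xy+p(x)y+p'(y)x+(\text{a function of }x)+(\text{a function of }y).$$
Take the difference with step $h$ in $x$ and then with step $k$ in $y$. The result is a signed sum of four translates of $W$. Therefore
\begin{equation}\label{eq:quadratic}
\EE_{x,y}\big\|\alpha^2hk+k\,\Delta^hp(x)+h\,\Delta^kp'(y)\big\|\le4\eta\quad\forall h,k\in\ZZ.
\end{equation}
Note that the bound is uniform in $h$ and $k$.

\smallskip
\emph{Step 4: exactness.} Fix $h$. Using (\ref{eq:quadratic}) at two independent points $x_1$ and $x_2$ gives
$$\EE_{x_1,x_2}\big\|k\big(\Delta^hp(x_1)-\Delta^hp(x_2)\big)\big\|\le8\eta\quad\forall k\in\ZZ.$$
Average over $k$ and apply Lemma \ref{lem:test}(1). The pairs with $\Delta^hp(x_1)\ne\Delta^hp(x_2)$ have density at most $56\eta$. So $\Delta^hp$ equals a constant $\lambda(h)$ outside a set of density at most $56\eta$.

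Go far enough along the sequence that $168\eta<1$ and that, by (\ref{eq:local}), $\lambda(1)=0$. For every $h$, evaluate the identity
$$\Delta^{h+1}p(x)=\Delta^hp(x+1)+\Delta p(x)$$
at a point outside the three exceptional sets. We find that $\lambda(h+1)=\lambda(h)$. Hence $\lambda$ vanishes identically. The same holds for $p'$.

Now (\ref{eq:quadratic}) with $h=1$ gives $\|\alpha^2k\|\le60\eta$ for all $k\in\ZZ$. By Lemma \ref{lem:test}(1), eventually $\alpha^2\in\ZZ$. Being rational, $\alpha$ is then an integer. This contradicts $\alpha\to\sqrt2$.
\end{proof}

\subsection*{A finite alphabet}

\begin{cor}\label{cor:gap}
There are a $\ZZ^3$-set $X$ with finitely many orbits, a function $D:\{0,1\}^X\to\RR$ depending on finitely many coordinates, and an invariant probability measure $\nu$ on $\{0,1\}^X$ such that $\int D\,\mathrm d\nu\le\varepsilon_0/2$, while the mean of $D$ over every finite orbit is at least $\varepsilon_0$.
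\end{cor}
\begin{proof}
Let $X_0$ be the disjoint union of the domains of the eleven functions. Let $(x,y,z)\in\ZZ^3$ act on these domains by the following translations:
$$\begin{array}{c|c|c|c|c|c}
a,s&a',s'&c&u&v&w\\ \hline
x&y&x+y&(x,y)&(x,z)&(x,y+z)
\end{array}$$
and by $(y,x)$, $(y,z)$, $(y,x+z)$ on the domains of $u',v',w'$. This defines an action on configurations. Let $\delta(\omega)$ be the error of the configuration $\omega$ at the origin. Its errors at the other points of $\ZZ^3$ are the values of $\delta$ along the orbit of $\omega$. A configuration has a finite orbit exactly when it is periodic.

Round the values of the exact solution in $[0,1]$ and in $\TT$ to a sufficiently fine finite grid. We obtain a configuration $\omega$ taking finitely many values, with $\delta\le\varepsilon_0/2$ on its entire orbit. For each of its eleven functions choose a surjection from $\{0,1\}^m$ onto the set of values, with $m$ fixed and large. Put $X=X_0\times\{1,\dots,m\}$. These surjections define an equivariant map from $\{0,1\}^X$ to configurations, whose image contains $\omega$. Let $D$ be the composition of this map with $\delta$.

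Take for $\nu$ any invariant probability measure on the orbit closure of a preimage of $\omega$. The assertion about finite orbits is Theorem \ref{thm:gap}.
\end{proof}

\section{Periodic measures in rank two}\label{sec:ranktwo}

The obstruction of \S\ref{sec:equations} has no analogue in two variables.

\begin{theorem}\label{thm:dense}
Let $A$ be a finite set and $X$ a $\ZZ^2$-set with finitely many orbits. Every invariant probability measure on $A^X$ is a weak-$*$ limit of periodic measures.
\end{theorem}

The reason is that orbits with stabilizers in different directions interact only through nilsystems, where the relevant constraints are linear. Joint distributions of this type were studied by Austin \cite[\S5.1]{Aus}. Periodic nilsequences were used for a related approximation problem by Candela and Sisask \cite{CS}.

\subsection*{Nilsystems}
A \emph{nilsystem} is a translation on a compact quotient of a nilpotent Lie group by a lattice. For a bounded real function $f$ on an ergodic system with transformation $\sigma$, the Host--Kra seminorms are given by
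$$\hk f_1=\Big|\int f\Big|\quad\text{and}\quad\hk f_{m+1}^{2^{m+1}}=\lim_n\frac1n\sum_{h=1}^n\hk{f\cdot f\circ\sigma^h}_m^{2^m}.$$
We rely on the following results.
\begin{itemize}
\item (Host--Kra \cite{HK}.) For each $m$ there is a factor, isomorphic to an inverse limit of nilsystems, such that $\hk f_m=0$ whenever the conditional expectation of $f$ on this factor vanishes.
\item (Leibman \cite[\S1.11]{Lei1}.) An ergodic nilsystem embeds equivariantly in a nilsystem whose Lie group is connected and simply connected.
\item (Leibman \cite{Lei2}.) Let $\ZZ^d$ act by translations on a compact nilmanifold and let $z$ be a point. The orbit closure of $z$ is uniquely ergodic. Moreover $\overline{\Lambda z}=Uz$ for some finite index $\Lambda\le\ZZ^d$ and some closed connected subgroup $U$ of the Lie group.
\end{itemize}
For rational structures on nilpotent Lie algebras see \cite[Chapter 5]{CG}.

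\begin{lemma}\label{lem:rational}
For $1\le j\le k$ let $Z_j=G_j/\Gamma_j$ be a compact nilmanifold with $G_j$ connected and simply connected, and let $\ell_j:\ZZ^2\to\ZZ$ be a homomorphism. A tuple $g=(g_j)\in\prod_jG_j$ defines an action of $\ZZ^2$ on $Z=\prod_jZ_j$ by the translations $g(v)=(g_j^{\ell_j(v)})_j$. Let $\lambda$ be an ergodic invariant probability measure for this action. Then there are tuples $g'\to g$, and finite orbits of the corresponding actions, whose uniform measures $\lambda'$ converge to $\lambda$.
\end{lemma}
\begin{proof}
The measure $\lambda$ is carried by the orbit closure of some point $z$. After conjugating the lattices we may assume that the stabilizer of $z$ is $\Gamma=\prod_j\Gamma_j$. Take $\Lambda$ and $U$ as above, and a basis $v_1,v_2$ of $\Lambda$. Since $Uz$ is closed, the Lie algebra $\mathfrak u$ of $U$ is rational with respect to $\Gamma$.

Write $g(v_i)=u_i\gamma_i$ with $u_i\in U$ and $\gamma_i\in\Gamma$. As $g(v_i)$ preserves $Uz$, we have $\gamma_iU\gamma_i^{-1}z=Uz$. Comparing tangent spaces at $z$ shows that $\gamma_i$ normalizes $U$. Since $\mathrm{Ad}(\gamma_i)$ is unipotent, $\log\gamma_i$ normalizes $\mathfrak u$, and hence $U\gamma_i=\exp(\log\gamma_i+\mathfrak u)$. For $g'=(\exp\xi_j)_j$ the two conditions $g'(v_i)\in U\gamma_i$ therefore read
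$$(\ell_j(v_i)\xi_j)_j\in\log\gamma_i+\mathfrak u,\qquad i=1,2.$$
This is a system of affine linear equations with rational coefficients. It has the solution $\log g$, so it has rational solutions converging to $\log g$.

For a rational solution, some power of each $g'_j$ lies in $\Gamma_j$. Thus the $g'$-orbit of $z$ is finite. Every element of $U\gamma_i$ preserves $Uz$. So this orbit lies in $\bigcup_vg'(v)Uz$, where $v$ ranges over a fixed transversal of $\Lambda$. Any limit of the measures $\lambda'$ is invariant under the original action and is carried by $\bigcup_vg(v)Uz$, the original orbit closure. By unique ergodicity it equals $\lambda$.
\end{proof}

\subsection*{Periodic approximations}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
We may replace $\ZZ^2$ by a finite index subgroup, since approximating measures can afterwards be averaged over its cosets. Passing to $n\ZZ^2$ for a suitable $n$, we arrange that every stabilizer is trivial, or the whole group, or the kernel of a surjection onto $\ZZ$. We may then assume that the given measure is ergodic. The coordinates at fixed points of $X$ are almost surely constant, and we discard them. Grouping orbits with equal stabilizers, we write
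$$A^X=A_0^{\ZZ^2}\times\Omega\quad\text{where}\quad\Omega=\prod_{j=1}^kA_j^\ZZ.$$
The $A_j$ are finite sets, and $v\in\ZZ^2$ acts on $A_j^\ZZ$ by the power $\sigma^{\ell_j(v)}$ of the shift. The surjections $\ell_j:\ZZ^2\to\ZZ$ have pairwise distinct kernels. Let $\nu$ be the marginal on $\Omega$. Its marginals on the spaces $A_j^\ZZ$ are ergodic.

\smallskip
\emph{Step 1: reduction to nilsystems.} Let $f_j$ be a real function on $A_j^\ZZ$ with $|f_j|\le1$. We claim that for $m\le k$
\begin{equation}\label{eq:seminorm}
\Big|\int f_1\cdots f_m\,\mathrm d\nu\Big|\le C_m\hk{f_1}_m,
\end{equation}
where $C_m$ does not depend on the functions. This is clear for $m=1$. For $m>1$ choose $v\in\ker\ell_m$ with $r=\ell_1(v)>0$. The function $f_m$ is $v$-invariant. The mean ergodic theorem and the induction hypothesis give
\begin{align*}
\Big|\int f_1\cdots f_m\,\mathrm d\nu\Big|^2&\le\lim_n\frac1n\sum_{h=1}^n\int\prod_{j<m}f_j\cdot f_j\circ\sigma^{h\ell_j(v)}\,\mathrm d\nu\\
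&\le C_{m-1}\limsup_n\frac1n\sum_{h=1}^{rn}\hk{f_1\cdot f_1\circ\sigma^h}_{m-1}\le rC_{m-1}\hk{f_1}_m^2.
\end{align*}
The last step is Jensen's inequality. This proves (\ref{eq:seminorm}), which holds for any ordering of the indices.

Fix $w\in\NN$ and $\varepsilon>0$. From now on $f_j$ ranges over the finitely many indicator functions depending on the coordinates in $[-w,w]$. By (\ref{eq:seminorm}), the integral of $f_1\cdots f_k$ does not change if each $f_j$ is replaced by its conditional expectation on the Host--Kra factor. So there are nilsystems $(Z_j,g_j)$ and equivariant measurable maps $A_j^\ZZ\to Z_j$ with
\begin{equation}\label{eq:nil}
\Big|\int\prod_jf_j\,\mathrm d\nu-\int\prod_jE(f_j|Z_j)\,\mathrm d\lambda\Big|<\varepsilon
\end{equation}
for all choices of the $f_j$. Here $\lambda$ is the image of $\nu$ in $\prod_jZ_j$, and it is ergodic. After enlarging the $Z_j$ we may apply Lemma \ref{lem:rational} to obtain $g'$ and $\lambda'$.

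\smallskip
\emph{Step 2: sampling.} Fix $n>w/\varepsilon$. For $z_j\in Z_j$ let $\kappa_j(z_j)$ be the conditional law, given $z_j$, of the word in positions $[0,n)$. Choose a continuous map $\tilde\kappa_j$ from $Z_j$ to the probability measures on $A_j^n$ whose mean total variation distance from $\kappa_j$ is less than $\varepsilon$. Given $g'$, choose $m\in\NN$ such that $m\ZZ^2$ acts trivially on the support of $\lambda'$.

Pick $z$ according to $\lambda'$, and pick offsets $o_1,\dots,o_k\in[0,n)$ uniformly and independently. For each $j$ and each $b=in-o_j$ with $0\le i<m$, fill the positions $[b,b+n)$ of the $j$-th sequence with a word of law $\tilde\kappa_j((g'_j)^bz_j)$. Make all these choices independently, and extend the sequences with period $mn$. The law $\nu'$ of the resulting point of $\Omega$ has finite support. It is invariant, because translation by $v$ amounts to replacing $z$ by $g'(v)z$ and each $o_j$ by $o_j+\ell_j(v)$ modulo $n$.

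Given $z$, the $k$ sequences are independent, and the conditional mean of $f_j$ is within $2w/n$ of
\begin{equation}\label{eq:sample}
\frac1n\sum_{w\le o<n-w}\int f_j\circ\sigma^o\ \mathrm d\tilde\kappa_j\big((g'_j)^{-o}z_j\big).
\end{equation}
As $g'\to g$, this function of $z_j$ converges uniformly to the same expression with $g_j$ in place of $g'_j$. The limit is continuous. It is within $\varepsilon+2w/n$ of $E(f_j|Z_j)$ in $L^1(\lambda)$, because
$$\int f_j\circ\sigma^o\ \mathrm d\kappa_j(g_j^{-o}z_j)=E(f_j|Z_j)(z_j)\quad\text{for }w\le o<n-w.$$
Combine this with $\lambda'\to\lambda$ and (\ref{eq:nil}). For $g'$ close to $g$, the integrals of $\prod_jf_j$ against $\nu'$ and $\nu$ differ by at most $(5k+2)\varepsilon$. As $w$ and $\varepsilon$ were arbitrary, $\nu$ is a limit of periodic measures $\nu'$.

\smallskip
\emph{Step 3: free orbits.} We sample once more. Let $\kappa(\omega)$ be the conditional law of the $A_0$-pattern on $[0,n)^2$ given $\omega\in\Omega$. Approximate it as before, to within $\varepsilon$, by a continuous $\tilde\kappa$. Pick $\omega$ according to $\nu'$ and pick $o\in[0,n)^2$ uniformly. Fill each square $b+[0,n)^2$ with $b\in n\ZZ^2-o$ by a pattern of law $\tilde\kappa(b\omega)$. Do this periodically with respect to a finite index subgroup of $n\ZZ^2$ acting trivially on the support of $\nu'$, and independently otherwise. This defines a periodic measure on $A^X$.

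Let $f_0$ be an indicator function on $A_0^{\ZZ^2}$ depending on $[-w,w]^2$. Its conditional mean given $\omega$ is within $4w/n$ of the analogue of (\ref{eq:sample}). That function is continuous on $\Omega$, does not depend on $\nu'$, and is within $\varepsilon+4w/n$ of $E(f_0|\Omega)$ in $L^1(\nu)$. So for a cylinder indicator $f$ on $\Omega$, the integral of $f_0f$ differs from its required value by at most $\varepsilon+8w/n+o(1)$ as $\nu'\to\nu$. Taking $n$ large and $\varepsilon$ small completes the proof.
\end{proof}

\section{Stability and instability of permutational wreath products}\label{sec:final}

Let $G=B\wr_XQ$ with $B$ and $Q$ finitely generated abelian, and let $N=B^{(X)}$. For $b\in B$ and $x\in X$ let $b_x\in N$ be the copy of $b$ at $x$. The Pontryagin dual of $N$ is $\widehat B^X$.

\subsection*{Subgroup separability}
For standard wreath products the following is due to Alperin \cite{Alp}.

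\begin{prop}\label{prop:LERF}
The group $G$ is LERF.
\end{prop}
\begin{proof}
Let $H\le G$ be finitely generated, with image $R\le Q$, and let $g\notin H$. If $g\notin HN$ then a finite quotient of $Q$ separates $g$ from $H$. Otherwise we may multiply $g$ by an element of $H$ and assume that $g\in N$.

Choose a finite union $Z$ of $R$-orbits such that $P=B^{(Z)}\rtimes R$ contains $H$ and $g$. The finitely generated metabelian group $P/(H\cap N)$ is residually finite \cite{Hall}. So there is an $R$-equivariant homomorphism $\varphi$ from $B^{(Z)}$ to a finite $R$-module which kills $H\cap N$ but not $g$. Let $R'\le R$ be the kernel of the action on this module.

The set $Z$ is a finite union of $R'$-orbits, and every subgroup of $Q$ is closed. Hence there is a finite index subgroup $\Lambda\le Q$ containing $R'$ such that distinct $R'$-orbits in $Z$ lie in distinct $\Lambda$-orbits. Extend $\varphi$ to $N$ by setting $\varphi(b_{\lambda z})=\varphi(b_z)$ for $\lambda\in\Lambda$ and $z\in Z$, and $\varphi(b_x)=0$ for $x\notin\Lambda Z$. The extension is well defined and $R$-equivariant. Its kernel $U$ satisfies $HU\cap N=U$, so $g$ lies outside the subgroup $HU$. Finally, $HU$ contains $[\Lambda,N]$ and $G/[\Lambda,N]$ is polycyclic. So $HU$ is closed by \cite{Mal}.
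\end{proof}

\subsection*{Proofs of the remaining theorems}

\begin{proof}[Proof of Theorem \ref{thm:unstable}]
Take $X$, $D$ and $\nu$ from Corollary \ref{cor:gap}. To $\xi\in\{0,1\}^X$ associate the subgroup $B^{(\xi^{-1}(1))}$ of $N$. The image $\mu$ of $\nu$ under this map is an invariant random subgroup of $G$.

Fix $0\ne b\in B$. Define $\Psi:\Sub(G)\to\{0,1\}^X$ by letting $\Psi(H)(x)=1$ if and only if $b_x\in H$. This map is continuous and equivariant, and $\Psi_*\mu=\nu$. It sends finite index subgroups to points with finite orbits. Consequently the integral of $D\circ\Psi$ against any co-sofic invariant random subgroup is at least $\varepsilon_0$. Its integral against $\mu$ is at most $\varepsilon_0/2$. So $\mu$ is not co-sofic, and $G$ is not permutation stable by Theorem \ref{thm:BLT}. It is LERF by Proposition \ref{prop:LERF}.

If an amenable group is Hilbert--Schmidt stable, then periodic measures are dense among the invariant probability measures on the dual of any abelian normal subgroup \cite[Proposition A]{LV}. Identify $\{0,1\}$ with two distinct points of $\widehat B$, so that $\nu$ becomes a measure on $\widehat N$. Choose a Borel retraction $\widehat B\to\{0,1\}$ which is constant near each of the two points. Applying it coordinatewise extends $D$ to a bounded Borel function on $\widehat N$. This extension is continuous at $\nu$-almost every point and has mean at least $\varepsilon_0$ on every finite orbit. So $\nu$ is not a limit of periodic measures on $\widehat N$, and $G$ is not Hilbert--Schmidt stable.
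\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
For $d\ge3$ let $\ZZ^d$ act on the set $X$ of Corollary \ref{cor:gap} through a surjection onto $\ZZ^3$. The preceding proof applies unchanged. The case $d\le1$ is covered by Corollary \ref{cor:rankone}.

Let $d=2$ and let $\mu$ be an ergodic invariant random subgroup of $G$. Its projection to $\ZZ^2$ is almost surely a fixed subgroup $R$. If $R\ne0$ then the groups $\ZZ^2/R_m$ in Corollary \ref{cor:finite}(1) have rank at most one. So $\mu$ is co-sofic by Corollary \ref{cor:rankone} and Theorem \ref{thm:BLT}.

Suppose that $R=0$. Pick $H\le N$ according to $\mu$, and then pick $\chi_1,\dots,\chi_m$ independently according to the Haar measure of the annihilator of $H$ in $\widehat N$. Their joint law is an invariant measure on $(\widehat B^m)^X$. By Theorem \ref{thm:dense} it is a limit of periodic measures. The map
$$(\chi_1,\dots,\chi_m)\mapsto H_m=\bigcap_{i=1}^m\ker\chi_i$$
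is equivariant, and it is continuous because $B$ is finite. By Lemma \ref{lem:countable} the law of $H_m$ is co-sofic. We have $H\le H_m$, and any given element of $N\setminus H$ lies in $H_m$ with conditional probability at most $2^{-m}$. Hence these laws converge to $\mu$, which is therefore co-sofic. Theorem \ref{thm:BLT} concludes the proof.
\end{proof}

\begin{thebibliography}{BCHKS96}

\bibitem[Alp06]{Alp} R. C. Alperin, \emph{Metabelian wreath products are LERF}, preprint, 2006.

\bibitem[AP15]{AP} G. Arzhantseva and L. P\u{a}unescu, \emph{Almost commuting permutations are near commuting permutations}, J. Funct. Anal. 269 (2015).

\bibitem[Aus09]{Aus} T. Austin, \emph{Pleasant extensions retaining algebraic structure, II}, arXiv:0910.0907.

\bibitem[BLT19]{BLT} O. Becker, A. Lubotzky and A. Thom, \emph{Stability and invariant random subgroups}, Duke Math. J. 168 (2019).

\bibitem[BCHKS96]{BCHKS} M. Bellare, D. Coppersmith, J. H{\aa}stad, M. Kiwi and M. Sudan, \emph{Linearity testing in characteristic two}, IEEE Trans. Inform. Theory 42 (1996).

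\bibitem[BL07]{BL} V. Bergelson and A. Leibman, \emph{Distribution of values of bounded generalized polynomials}, Acta Math. 198 (2007).

\bibitem[BLR93]{BLR} M. Blum, M. Luby and R. Rubinfeld, \emph{Self-testing/correcting with applications to numerical problems}, J. Comput. System Sci. 47 (1993).

\bibitem[CS12]{CS} P. Candela and O. Sisask, \emph{Convergence results for systems of linear forms on cyclic groups, and periodic nilsequences}, arXiv:1212.3681.

\bibitem[CG90]{CG} L. Corwin and F. P. Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part I}, Cambridge University Press, 1990.

\bibitem[Eck25]{Eck} C. Eckhardt, \emph{Residually finite amenable groups that are not Hilbert--Schmidt stable}, preprint, 2025.

\bibitem[GR09]{GR} L. Glebsky and L. M. Rivera, \emph{Almost solutions of equations in permutations}, Taiwanese J. Math. 13 (2009).

\bibitem[GT24]{GT} R. Greenfeld and T. Tao, \emph{A counterexample to the periodic tiling conjecture}, Ann. of Math. 200 (2024).

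\bibitem[Hal59]{Hall} P. Hall, \emph{On the finiteness of certain soluble groups}, Proc. London Math. Soc. (3) 9 (1959).

\bibitem[HK05]{HK} B. Host and B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. 161 (2005).

\bibitem[Ish23]{Ish} H. Ishikura, \emph{Free metabelian groups are permutation stable}, arXiv:2301.07586.

\bibitem[Jat74]{Jat} A. V. Jategaonkar, \emph{Integral group rings of polycyclic-by-finite groups}, J. Pure Appl. Algebra 4 (1974).

\bibitem[Lei05a]{Lei1} A. Leibman, \emph{Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold}, Ergodic Theory Dynam. Systems 25 (2005).

\bibitem[Lei05b]{Lei2} A. Leibman, \emph{Pointwise convergence of ergodic averages for polynomial actions of $\ZZ^d$ by translations on a nilmanifold}, Ergodic Theory Dynam. Systems 25 (2005).

\bibitem[LL22]{LL} A. Levit and A. Lubotzky, \emph{Infinitely presented permutation stable groups and invariant random subgroups of metabelian groups}, Ergodic Theory Dynam. Systems 42 (2022); arXiv:1909.11842.

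\bibitem[LV22]{LV} A. Levit and I. Vigdorovich, \emph{Characters of solvable groups, Hilbert--Schmidt stability and dense periodic measures}, arXiv:2206.02268.

\bibitem[Mal58]{Mal} A. I. Mal'cev, \emph{On homomorphisms onto finite groups}, Ivanov. Gos. Ped. Inst. Uchen. Zap. 18 (1958).

\bibitem[Ros76]{Ros} J. E. Roseblade, \emph{Applications of the Artin--Rees lemma to group rings}, Symposia Math. 17 (1976).

\bibitem[Wei01]{Wei} B. Weiss, \emph{Monotileable amenable groups}, Amer. Math. Soc. Transl. Ser. 2, 202 (2001).

\end{thebibliography}

\end{document}
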